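# Optimal single-spin readout for Floquet time crystal sensors without Ising symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manya, Tsypilnikov and Iemini argued that the optimal observable of a Floquet time crystal (FTC) ac sensor can be replaced by the parity or by simple variants of it. Their derivation is approximate and rests on an Ising symmetry, which is broken when longitudinal fields and kick errors are both present. We show that the parity then fails, exponentially in the number $N$ of spins in a solvable limit of their nuclear magnetic resonance (NMR) model. We then prove that a second symmetry, time reflection, survives and protects a readout. Measuring every spin along $x$ attains the quantum Fisher information (QFI) of a cat state up to a fraction $O(1/N)$ in linear response, and up to $O(N^{-1/3})$ on average over a fringe at finite field. With a few spins measured adaptively, the readout covers every state of the cat subspace at every time. Without time reflection, all non-adaptive single-spin readouts can fall to the standard quantum limit. This last result also confirms, for generic two-body perturbations on the square lattice, an expectation of Yin and Lucas.

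## I. Introduction

The QFI bounds the precision with which a parameter $h$ can be read from a quantum state. The symmetric logarithmic derivative (SLD) attains the bound [1], but in a many-body sensor it can rarely be measured.

FTCs sense an ac field through pairs of cat eigenstates, whose QFI grows as $N^2t^2$ for long times [2,3]. Manya, Tsypilnikov and Iemini [4] studied the SLD of these sensors in linear response. From its overlaps with simple operators they proposed three substitutes: the parity $X=\prod_j\sigma_j^x$, the dressed parity $Y=iM_zX$, and, near the FTC lifetime, the magnetization $M_z=\frac12\sum_j\sigma_j^z$. When $X$ is an exact symmetry, its optimality for states of definite parity also follows from general results [5–7]. A generic FTC, however, has only an emergent, dressed Ising symmetry [8,9]. Reference [4] notes this difference and expects the bare and dressed operators to overlap substantially.

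Without symmetry, single-spin measurements still attain the QFI of a pure state if the bases are chosen adaptively [10,11]. Non-adaptive ones cannot always attain it exactly [11,12]. Yin and Lucas [13] showed that the parity readout of a GHZ state is fragile under static perturbations, and gave an efficient adaptive protocol for short times. They expected that non-adaptive readouts lose Heisenberg scaling, but left this unproved. Recent few-qubit protocols treat many parameters at once, with constant or polynomial overhead [14].

We ask whether a fixed single-spin measurement can remain optimal in an FTC with no Ising symmetry. It can. Real measurements are known to be optimal for real pure states [15], and reflection-symmetric drives have symmetric Floquet operators [16]. Our observation is that, in the middle of a kick, the two polarized branches of such an FTC are complex conjugates. The resonant signal then rotates the cat state within a real plane. The bits recorded in a parity experiment therefore contain essentially all the information, even when their product contains almost none.

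Section II collects the metrological tools and Sec. III derives the reflection property. Section IV gives the optimal readout and its limits. Section V applies the results to the NMR sensor and to kicked Ising lattices, and Sec. VI concludes. The longer proofs are in the Supplemental Material (SM).

## II. Metrology: QFI and method of moments

### A. Fisher information

For a pure state $\psi=\psi_h$ with $v=\partial_h\psi$, the QFI is $F_Q=4(\|v\|^2-|\langle\psi|v\rangle|^2)$. A measurement $\{\Pi_b\}$ with probabilities $p_b$ has Fisher information

$$F=\sum_{p_b>0}\frac{4(\mathrm{Re}\langle\psi|\Pi_b|v\rangle)^2}{p_b}+\sum_{p_b=0}4\langle v|\Pi_b|v\rangle. \tag{1}$$

The second sum is the limiting contribution of outcomes that vanish at the working point, as in the limit $h\to0$ of Ref. [4]. At fixed $\psi$, $\sqrt F$ is a seminorm in $v$, bounded by $2\|v\|$. For a measurement in an orthonormal basis, Eq. (1) becomes

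$$F=4\|v\|^2-4\sum_{p_b>0}\frac{(\mathrm{Im}\langle\psi|\Pi_b|v\rangle)^2}{p_b}. \tag{2}$$

If $\psi$ is real in that basis, then $F\ge4\|\mathrm{Re}\,v\|^2$.

Equation (2) also holds when the $\Pi_b$ measure all spins outside a block $B$, provided that $B$ is then read adaptively as in Refs. [10,11]. To see this, write the conditional vectors as $v_b=v_b'+ic_b\psi_b$, with $c_b$ and $\langle\psi_b|v_b'\rangle$ real. The Hermitian operator $i|\psi_b\rangle\langle v_b'|+\mathrm{h.c.}$ is traceless. Measure one spin of $B$ in a basis where the reduced operator has zero diagonal. Both conditional operators are again traceless, so the step can be repeated. In the resulting basis, the outcomes that refine $b$ contribute $c_b^2p_b$ to the sum in Eq. (2), as required.

### B. Method of moments

The method of moments (MoM) with an observable $O$ has sensitivity $\mathrm{MoM}[O]=(\partial_h\langle O\rangle)^2/\mathrm{Var}\,O$. It is at most the Fisher information of measuring $O$, and $F$ equals the MoM of the score $\partial_h\ln p_b$. Since $\mathrm{MoM}[O]\ge2\partial_h\langle O\rangle-\langle O^2\rangle$ and $F_Q\le4\|v\|^2$,

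$$F_Q-\mathrm{MoM}[O]\le\|O\psi-2v\|^2. \tag{3}$$

Thus $O$ only has to act like the SLD on the state itself.

## III. Time reflection in Floquet time crystals

### A. Sensor model

Let $H(t)=H_0(t)+hf(t)M_z$, where $H_0$ has period $T$, $|f|\le1$, and

$$H_0(-t)=H_0(t)^*,\qquad f(t+T)=-f(t),\qquad f(T-t)=f(t). \tag{4}$$

The star denotes complex conjugation in the $\sigma^z$ basis. A kick at $t=nT$ is split into two halves, so stroboscopic states are taken at mid-kick.

Equation (4) holds for any real static Hamiltonian with kicks about $x$ by arbitrary angles, and for both the sine and square waveforms. It therefore covers the NMR model of Ref. [4] for all fields and kick errors.

Our readout measures every $\sigma_j^x$, with outcomes $b_j=\pm1$. This basis is real. It is also unaffected by a kick about $x$, so such a pulse need not be interrupted.

Let $U(s)$ be the propagator at $h=0$, and $W=U(T)$. Equation (4) gives $U(-s)=U(s)^*$, hence $U(T-s)=U(s)^*W$. Setting $s=T$ shows that $W^{\mathsf T}=W$. The one-period signal operator obeys

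$$G=\int_0^Tf(s)\,U(s)^\dagger M_zU(s)\,ds,\qquad G^*=WGW^\dagger, \tag{5}$$

as the substitution $s\to T-s$ shows. At $h=0$ and $t=nT$,

$$v=-iW^nS\psi_0,\qquad S=\sum_{k=0}^{n-1}(-1)^kW^{-k}GW^k. \tag{6}$$

### B. Cat subspace

We call an orthonormal pair $|{\Uparrow}\rangle$, $|{\Downarrow}\rangle=|{\Uparrow}\rangle^*$ *branches*. Let $P$ project on their span, and let $Q=1-P$. Three numbers describe the pair:

- The period-doubling error $\eta$ bounds $\|W|{\Uparrow}\rangle-e^{i\alpha}|{\Downarrow}\rangle\|$ and $\|W|{\Downarrow}\rangle-e^{i\beta}|{\Uparrow}\rangle\|$ for some phases $\alpha,\beta$.
- The width $\sigma$ is the largest standard deviation of $M_z$ in $U(s)|{\Uparrow}\rangle$ or $U(s)|{\Downarrow}\rangle$, for $0\le s\le T$.
- The gain is $g=\frac12(\langle{\Uparrow}|G|{\Uparrow}\rangle-\langle{\Downarrow}|G|{\Downarrow}\rangle)$, taken positive by relabeling.

Time-crystalline order means $g=\Theta(NT)$, $\sigma=O(\sqrt N)$ and small $\eta$. We use these scalings to interpret our bounds, and verify them in Sec. V.

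A symmetric unitary has a real eigenbasis, because its real and imaginary parts are commuting symmetric matrices. An *exact doublet* is a pair of real eigenvectors $E_\pm$ of $W$ with eigenvalue ratio $\lambda_-/\lambda_+=-e^{-i\Delta T}$, where $|\Delta T|<\pi$. Its lifetime is $1/|\Delta|$.

Equation (5) gives $G_{+-}^*=-e^{i\Delta T}G_{+-}$, so $G_{+-}$ is a real multiple of $ie^{-i\Delta T/2}$. For small $\Delta T$, the signal therefore distinguishes the conjugate states $(E_+\pm iE_-)/\sqrt2$. We take these as the branches, and then

$$G_{+-}=-\frac{ig\,e^{-i\Delta T/2}}{\cos(\Delta T/2)}. \tag{7}$$

The definition of $\sigma$ gives $\|QGP\|\le\sqrt2\sigma T$. Since $W$ commutes with $P$, it follows that $\|QSP\|\le\sqrt2\sigma t$.

## IV. Optimal readout in Floquet time crystals

### A. Linear response

Let $F_x$ be the Fisher information of the $x$ readout. Let $F_B$ be that of the $x$ readout $\{\Pi_b\}$ outside a block $B$, followed by the adaptive readout of $B$. Define $f_B=\sum_b|\langle{\Uparrow}|\Pi_b|{\Downarrow}\rangle|$.

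**Proposition 1.** *Consider an exact doublet in the limit $h\to0$.*

*(a) For the initial cat state $E_+$ or $E_-$ and even $n$,*

$$F_x\ge4g_n^2\cos^2\frac{\Delta t}{2},\qquad F_Q\le4g_n^2+8\sigma^2t^2,\qquad g_n=\frac{2g\sin(\Delta t/2)}{\sin\Delta T}. \tag{8}$$

*(b) For every initial state in the doublet and every $n$,*

$$F_Q-F_B\le4f_BF_Q+16\sigma^2t^2. \tag{9}$$

*Proof.* (a) Take $E_+$; the other case is symmetric. For even $n$, Eqs. (6) and (7) give $S_{++}=0$ and $S_{-+}=ig_ne^{i\Delta t/2}$. Hence $F_Q=4g_n^2+4\|QSE_+\|^2$, which proves the upper bound.

After removing the phase $\lambda_+^n$, the state $\psi=E_+$ is real and $\langle E_-|v\rangle=g_ne^{-i\Delta t/2}$. Therefore $F_x\ge4\|\mathrm{Re}\,v\|^2\ge4g_n^2\cos^2(\Delta t/2)$.

(b) Choose the phase of $\psi_h$ so that $\langle\psi|v\rangle=0$. By Eq. (2), $F_Q-F_B=\ell(v)^2$, where $\ell$ is a seminorm with $\ell(u)\le2\|u\|$. In particular $\ell(Qv)^2\le8\sigma^2t^2$.

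Since $\Pi_b$ is real, it has the same expectation $w_b$ in both branches. Thus $P\Pi_bP=w_b(P+D_b)$, where $D_b$ has eigenvalues $\pm\gamma_b$ and $\gamma_b=|\langle{\Uparrow}|\Pi_b|{\Downarrow}\rangle|/w_b\le1$.

Put $x_b=\langle\psi|D_b|\psi\rangle$. Then $p_b=w_b(1+x_b)$. Because $Pv\perp\psi$, we also have $|\langle\psi|D_b|Pv\rangle|^2=(\gamma_b^2-x_b^2)\|Pv\|^2$. The identity

$$2\gamma^2(1+x)-(\gamma^2-x^2)=(x+\gamma^2)^2+\gamma^2(1-\gamma^2)\ge0$$

now gives $\ell(Pv)^2\le8\|Pv\|^2\sum_bw_b\gamma_b^2\le2f_BF_Q$. Equation (9) follows from $\ell(v)^2\le2\ell(Pv)^2+2\ell(Qv)^2$. ∎

Before the lifetime $g_n\simeq ng$, so part (a) gives $F_x/F_Q=1-O(1/N)-O(\Delta^2t^2)$.

To bound $f_B$, write it as $\langle{\Uparrow}|u|{\Downarrow}\rangle$, with $u$ a unitary acting outside $B$. Take an observable $A$ on $B$, with means $\mu_\Uparrow,\mu_\Downarrow$ and standard deviations $s_\Uparrow,s_\Downarrow$ in the branches. Expanding $\langle{\Uparrow}|[A,u]|{\Downarrow}\rangle=0$ about these means gives

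$$f_B\le\frac{s_\Uparrow+s_\Downarrow}{|\mu_\Uparrow-\mu_\Downarrow|}.$$

For $k$ ordered spins with normal fluctuations, this is $O(k^{-1/2})$. So whenever $F_Q=\Theta(N^2t^2)$, a number of adaptive spins independent of $N$ recovers any fixed fraction of it, for large $N$.

### B. Finite field

We now allow finite $h$ and approximate doublets. Write

$$\langle b|{\Uparrow}\rangle=\sqrt{w_b}\,e^{i\varphi_b},\qquad\Omega=2ng,\qquad\delta=\frac{NT}{g}\Big(\frac\sigma N+n\eta+h_m\sigma t\Big),$$

where $h_m$ bounds $|h|$.

**Proposition 2.** *Let $n$ be even and $\delta\le1/3$. Prepare $(e^{-i\theta_0/2}|{\Uparrow}\rangle+e^{i\theta_0/2}|{\Downarrow}\rangle)/\sqrt2$. Then $|\sqrt{F_Q}/\Omega-1|\le3\delta$. At the working point $h$, use the observable*

$$O(b)=\tan\Big(\frac{\theta_0+\Omega h}{2}-\varphi_b\Big), \tag{10}$$

*set to zero wherever its modulus exceeds $\delta^{-2/3}$. Averaged over any interval of length $2\pi/\Omega$ in $[-h_m,h_m]$,*

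$$\overline{F_Q-\mathrm{MoM}[O]}\le7\delta^{2/3}\Omega^2. \tag{11}$$

The proof is in SM A and needs no spectral gap. The working point enters only the classical processing of the bits. Over a fixed number of fringes, and for negligible $n\eta$, we have $\delta=O(N^{-1/2})$. The relative loss is then $O(N^{-1/3})$.

The parity behaves differently. Since $M_z$ is real, both branches have the same mid-kick magnetization $\zeta=\langle{\Uparrow}|M_z|{\Uparrow}\rangle$. An exact Ising symmetry would force $\zeta=0$. In SM A we show that

$$\mathrm{MoM}[X]\le\Omega^2\,\frac{(a+3\delta)^2}{1-(a+2\delta)^2},\qquad a=\frac{\sqrt2\,\sigma}{|\zeta|}, \tag{12}$$

whenever $a+2\delta<1$. An extensive $\zeta$, however small per spin, thus reduces the parity to the standard quantum limit.

### C. Limits of simpler readouts

One might hope to recalibrate the axes of the parity, or to dispense with time reflection. Neither works in general.

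Call a drive *ideal* if it consists of Ising couplings and perfect $\pi$ kicks. For a Hamiltonian $V$ with bounded on-site and nearest-neighbor terms on the square lattice, let $a_{jk}=\langle{\downarrow_j\downarrow_k}|V_{jk}|{\uparrow_j\uparrow_k}\rangle$. We call $V$ *frustrated* if a fixed fraction of the plaquettes $(1,2,3,4)$ satisfy

$$|\mathrm{Im}(a_{12}a_{23}^*a_{34}a_{41}^*)|\ge c>0. \tag{13}$$

This holds for generic couplings.

**Proposition 3.** *Assume $\int_0^Tf=\Theta(T)$. In (a) and (b), take even $n$, a balanced cat state and $h\to0$; then $F_Q=\Theta(N^2t^2)$.*

*(a) There are arbitrarily weak local deformations of an ideal drive that obey Eq. (4), and for which every product of single-spin Hermitian unitaries has $\mathrm{MoM}=O(Nt^2)$.*

*(b) Conjugate an ideal drive by $e^{-i\kappa V}$, with $V$ frustrated and $\kappa>0$ small and fixed. Every non-adaptive product of single-spin POVMs, applied after a complete kick, has $F=O(Nt^2)$.*

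*(c) For such $V$, bounded $\omega$ and small fixed $\kappa>0$, the state $e^{-i\kappa(V+2\omega M_z)}|\mathrm{GHZ}\rangle$ has $F_Q=\Theta(N^2)$ for $\omega$. Every non-adaptive product of single-spin POVMs has $F=O(N)$.*

The proof is in SM C. In case (a) the $x$ readout remains optimal by Proposition 1. Part (c) is the static setting of Yin and Lucas [13], and proves their expectation under condition (13). Table I summarizes the results.

| Symmetry | State | Readout | Fraction of the QFI |
|---|---|---|---|
| Ising | definite parity, $h\to0$ | parity | $1$ (known [5–7]) |
| Reflection, extensive $\zeta$ | cat | parity | $O(1/N)$ |
| Reflection | cat, $\Delta t\to0$, $h\to0$ | all spins along $x$ | $1-O(1/N)$ |
| Reflection | cat, finite $h$, fringe average | all spins along $x$ | $1-O(N^{-1/3})$ |
| Reflection | any doublet state, any time, $h\to0$ | $x$, with $k$ spins adaptive | $1-O(k^{-1/2})$ |
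| Neither (Proposition 3b) | cat | any non-adaptive single-spin | $O(1/N)$ |

*Table I. Performance of the readouts when $F_Q=\Theta(N^2t^2)$.*

## V. NMR platform and Ising lattices

Throughout this section $\int_0^Tf=\Theta(T)$.

### A. NMR sensor

The star-topology sensor [4,17], recently operated with entangled probes [18], has the static Hamiltonian

$$-\frac J4\sigma_0^z\sum_{j\ge1}\sigma_j^z+\frac12\sum_{j\ge0}(h_j^z\sigma_j^z+h_j^x\sigma_j^x).$$

Propositions 1 and 2 apply to it as it stands. For an exact solution, set $h_j^x=0$, and kick the center by $\pi$ and the satellites by $\pi-\epsilon$. Assume $\sin(JT/2)\ne0$ and small $\epsilon$.

If the center has $\sigma_0^z=\pm1$ during a period, satellite $j$ evolves by $u_\pm^{\mathsf T}u_\pm$, where

$$u_\pm=e^{-i\phi_\pm\sigma^z/4}e^{-i(\pi-\epsilon)\sigma^x/4},\qquad\phi_\pm=(h_j^z\mp J/2)T.$$

If $u_+\xi$ and $u_-\xi^*$ are real up to phases, these evolutions send $\xi\to\xi^*\to\xi$ up to phases. For the Bloch vector $\mathbf n$ of $\xi$, the two conditions read

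$$n^x\sin\tfrac{\phi_\pm}2+\big(\pm n^y\sin\tfrac\epsilon2-n^z\cos\tfrac\epsilon2\big)\cos\tfrac{\phi_\pm}2=0.$$

They are solved by

$$\mathbf n_j\propto\Big(\tfrac12\sin\epsilon\,\big[\cos h_j^zT+\cos\tfrac{JT}2\big],\ \ \cos\tfrac\epsilon2\sin\tfrac{JT}2,\ \ \sin\tfrac\epsilon2\sin h_j^zT\Big), \tag{14}$$

with the sign chosen so that $n_j^y>0$. Taking the center along $\mathbf n_0=\hat y$, the product $|{\Uparrow}\rangle=\bigotimes_j\xi_j$ is an exact branch. It has

$$\eta=\Delta=0,\qquad\sigma\le\frac{\sqrt N}2,\qquad g=\frac12\Big(1+\cos\tfrac\epsilon2\sum_{j\ge1}n_j^y\Big)\int_0^Tf.$$

The phase in Eq. (10) is a weighted sum of the measured bits:

$$2\varphi_b=\text{const}+\sum_jb_j\arg(n_j^z+in_j^y). \tag{15}$$

The optimal observable therefore costs $O(N)$ operations per shot.

In contrast, $|\langle\xi_j|\sigma^x|\xi_j^*\rangle|^2=1-(n_j^z)^2$. Suppose that $q$ satellites have $|n_j^z|\ge z>0$. Then, for $h\to0$ and large $q$,

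$$\mathrm{MoM}[X],\ \mathrm{MoM}[Y]=O\big(N^2t^2(1-z^2)^{q-2}\big). \tag{16}$$

Here the $M_z$ in $Y$ is measured after the complete kick.

To prove Eq. (16), note that each branch remains a product state for every $h$. The operator $X$ flips the center, so $\langle X\rangle$ is the real part of a product of $N$ single-spin overlaps. Each overlap has derivative at most $t$. Hence $|\partial_h\langle X\rangle|\le Nt(1-z^2)^{(q-1)/2}$, while $\mathrm{Var}\,X\to1$. The operator $Y$ is a sum of $N$ such products with one factor changed, and $\mathrm{Var}\,Y=\Theta(N^2)$. This gives Eq. (16).

For the weak fields simulated in Ref. [4], Eq. (14) gives $(n_j^z)^2<10^{-6}$, so the decay is invisible at few-spin sizes. With their $JT=2$ and $\epsilon=0.12$, but $h_j^zT=\pi/2$, the bound falls by a factor $e$ for about every 200 spins.

### B. Kicked Ising lattices

The mechanism also holds when the branches are entangled. On a connected graph of constant degree $d$, take the static Hamiltonian

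$$-\frac J4\sum_{\langle jk\rangle}\sigma_j^z\sigma_k^z+\frac12\sum_jh_j^z\sigma_j^z,$$

and kick every spin by $\pi-\epsilon$.

**Proposition 4.** *Let $JT/2\pi$ be irrational and fix $r\ge1$. For all large $N$ and $|\epsilon|\le1$ there are branches with*

$$\eta=O(N|\epsilon|^{r+1}),\qquad\sigma=O(\sqrt N+N|\epsilon|^{r+1}),$$

$$g=\frac N2\int_0^Tf+O(NT\epsilon),\qquad\zeta=\frac\epsilon4\sum_j\frac{\sin h_j^zT}{\sin(dJT/2)}+O(N\epsilon^2).$$

*The constants depend only on $r$, $d$ and $JT$.*

The proof is in SM B. As an application, let $\sin h_j^zT\ge c>0$, $\epsilon=N^{-\nu}$ with $0<\nu<1/2$, and $n\le N^p$ for any fixed $p$. Choose $r$ with $\nu(r+1)\ge p+2$. Over a fixed number of fringes, the $x$ readout retains on average a fraction $1-O(N^{-1/3})$ of the Heisenberg-limited QFI. By Eq. (12), the parity retains only $O(N^{2\nu-1})$.

## VI. Conclusions

Time reflection protects the readout of an FTC sensor after its Ising symmetry is lost. A fixed measurement along $x$ replaces the SLD with explicit error bounds, at finite field, and without waiting for the FTC lifetime. This extends the program of Ref. [4] to a regime where its parity observables fail.

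Our results concern pure states in one cat subspace, with known drive parameters and no decoherence. A bare GHZ state approximates such a state only while $N\epsilon^2$ is small, and we have not treated the preparation of dressed cats. The phases $\varphi_b$ are explicit for the solvable star, but we make no claim about the cost of computing them in general.

## Supplemental Material

### A. Finite-field dynamics

**Proposition S1.** *Let $\phi_h=(e^{-i\theta/2}|{\Uparrow}\rangle+e^{i\theta/2}|{\Downarrow}\rangle)/\sqrt2$, with $\theta=\theta_0+\Omega h$. For even $n$, and after removing an $h$-independent phase, $\psi_h=\phi_h+e_h$ with*

$$\|e_h\|\le\delta/\sqrt2,\qquad2\|\partial_he_h\|\le\sqrt2\,\Omega\delta.$$

*The relation $|{\Downarrow}\rangle=|{\Uparrow}\rangle^*$ is not needed.*

*Proof.* Starting from either branch, define a trial trajectory $\xi(s)$. Within each period it follows $U$, and at the end of the period it is reset to the other branch with phase $\alpha$ or $\beta$. It also carries the phase $\exp(-ih\int_0^sfm)$, where $m$ is its mean magnetization.

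This trajectory solves the Schrödinger equation up to a residual of norm $|h|\sigma$ and jumps of size $\eta$. The exact propagator therefore obeys

$$\|U_h(s_2,s_1)\xi(s_1)-\xi(s_2)\|\le\varepsilon_1:=n\eta+h_m\sigma t.$$

The integral $\int_0^tfm$ equals $\pm ng$ for the two branches, so the two trajectories combine into $\phi_h$.

Next use Duhamel's formula,

$$\partial_hU_h(t,0)=-i\int_0^tf(s)\,U_h(t,s)M_zU_h(s,0)\,ds.$$

Apply it to $\xi(0)$. Replace $U_h(s,0)\xi(0)$ by $\xi(s)$, then $M_z$ by $m(s)$, then $U_h(t,s)\xi(s)$ by $\xi(t)$. The errors in the integrand are at most $N\varepsilon_1/2$, $\sigma$ and $N\varepsilon_1/2$, and the result is $\partial_h\xi(t)$.

Hence $\|e_h\|\le\sqrt2\varepsilon_1$ and $\|\partial_he_h\|\le\sqrt2t(\sigma+N\varepsilon_1)$. The claim follows from the definition of $\delta$ and $g\le NT/2$. ∎

*Proof of Proposition 2.* We have $\sqrt{F_Q}=2\|(1-|\psi\rangle\langle\psi|)v\|$. The same expression for $\phi_h$ equals $\Omega$. Their difference is at most $2\|\partial_he_h\|+\Omega\|e_h\|\le3\delta\Omega$.

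Because the branches are conjugate, $\langle b|\phi_h\rangle=\sqrt{2w_b}\cos\chi_b$, with $\chi_b=\theta/2-\varphi_b$. Rescale the observable to $O'=-\Omega O$, which leaves the MoM unchanged, and put $K=\delta^{-2/3}\ge2$.

The vector $O'\phi_h-2\partial_h\phi_h$ vanishes on outcomes with $|\tan\chi_b|\le K$. Its squared norm is at most $2\Omega^2w$, where $w$ is the sum of $w_b$ over the other outcomes. Equation (3) and Proposition S1 give

$$F_Q-\mathrm{MoM}[O]\le\Omega^2\Big(\sqrt{2w}+\frac{K\delta}{\sqrt2}+\sqrt2\,\delta\Big)^2\le\Omega^2(4w+4K^2\delta^2).$$

Over one fringe each $\chi_b$ covers an interval of length $\pi$, so $\overline w\le2/(\pi K)$. The average loss is at most $(8/\pi+4)\delta^{2/3}\Omega^2$. ∎

*Proof of Eq. (12).* We have $\|(M_z-\zeta)P\|\le\sqrt2\sigma$. Since $X$ anticommutes with $M_z$,

$$2\zeta PXP=-PX(M_z-\zeta)P-P(M_z-\zeta)XP,$$

and so $\|PXP\|\le a$. Proposition S1 then gives $|\langle X\rangle|\le a+2\delta$ and $|\partial_h\langle X\rangle|\le\Omega(a+3\delta)$. ∎

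### B. Branches of the kicked Ising model

We use a local Schrieffer–Wolff construction, in the spirit of Refs. [9,19], and show that it can be made real.

A *local sum* contains one term per site, with range and norm bounded independently of $N$. It has norm $O(N)$, and variance $O(N)$ in product states. Commutators of local sums are local sums.

Let $A$ be an anti-Hermitian local sum. By Taylor's theorem, conjugating a local sum by $e^{\epsilon^kA}$ gives a polynomial in $\epsilon$ with local-sum coefficients, plus a remainder $O(N|\epsilon|^p)$, for any fixed $p$. Further unitary conjugations preserve the norm of the remainder, so the same holds for finite products of such exponentials.

**Setup.** We have $W=e^{i\epsilon M_x/2}W_0e^{i\epsilon M_x/2}$, with $M_x=\frac12\sum_j\sigma_j^x$. Conjugation by $W_0$ preserves local sums. Let $\Uparrow_0$ be the state polarized along $+y$, and $\Downarrow_0=\Uparrow_0^*$. Let $\Uparrow_S,\Downarrow_S$ be these states with $\sigma_S^x=\prod_{j\in S}\sigma_j^x$ applied. Then $W_0\Uparrow_S=\lambda_S\Downarrow_S$ and $W_0\Downarrow_S=\lambda_S'\Uparrow_S$, with

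$$u_S:=\frac{\lambda_\emptyset}{\lambda_S}=e^{iT(J|\partial S|/2-h_S)},\qquad u_S':=\frac{\lambda'_\emptyset}{\lambda'_S}=e^{iT(J|\partial S|/2+h_S)}.$$

Here $|\partial S|$ counts the edges leaving $S$, and $h_S=\sum_{j\in S}h_j^z$.

Call an operator *trivial* if $\Uparrow_0$ and $\Downarrow_0$ are eigenvectors of it. This property is preserved by sums, products, complex conjugation and conjugation by $W_0$ or $W_0^\dagger$.

We construct real antisymmetric local sums $A_1,\dots,A_r$. Put

$$V_k=e^{\epsilon A_1}\cdots e^{\epsilon^kA_k},\qquad W_k=V_k^{\mathsf T}WV_k,\qquad\Gamma_k=iW_k^\dagger\partial_\epsilon W_k.$$

The induction hypothesis is that the Taylor coefficients of $\Gamma_k$ of order below $k$ are trivial. Let $C$ be its coefficient of order $k$. Appending $e^{\epsilon^{k+1}A}$ to $V_k$ leaves the lower orders unchanged and replaces $C$ by

$$C+i(k+1)(A-W_0^\dagger AW_0). \tag{S1}$$

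**A local solution.** A term of $C$ with support $\Lambda$ sends $\Uparrow_0$ to $\sum_{S\subseteq\Lambda}c_S\Uparrow_S$ and $\Downarrow_0$ to $\sum_{S\subseteq\Lambda}c'_S\Downarrow_S$. For $S\ne\emptyset$, solve

$$a_S-u_Sa_S'=\frac{ic_S}{k+1},\qquad a_S'-u_S'a_S=\frac{ic'_S}{k+1}. \tag{S2}$$

The determinant is $1-e^{iJT|\partial S|}$. It is bounded away from zero, because $1\le|\partial S|\le d|\Lambda|$ for large $N$.

Enlarge $\Lambda$ by one adjacent site. Let $\Pi,\Pi'$ project the enlarged set onto its $+y$ and $-y$ polarized states. The operator

$$\sum_{S\ne\emptyset}\sigma_S^x(a_S\Pi+a_S'\Pi')-\mathrm{h.c.}$$

sends $\Uparrow_0$ to $\sum a_S\Uparrow_S$ and $\Downarrow_0$ to $\sum a_S'\Downarrow_S$. The extra site ensures that the adjoint terms annihilate both states. Summing over the terms of $C$ gives an anti-Hermitian local sum $A$ that makes (S1) trivial.

**A real solution.** The matrix $W_k$ is symmetric, so $\Gamma_k^*=W_k\Gamma_kW_k^\dagger$. The Taylor coefficients of $W_0^\dagger W_k$ and its adjoint, up to order $k$, are polynomials in the lower coefficients of $\Gamma_k$. They are therefore trivial, and so is $W_0^\dagger C^*W_0-C$.

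Take the complex conjugate of (S1) and apply $W_0^\dagger(\cdot)W_0$. Up to a trivial operator, the result is (S1) with $A$ replaced by $A^*$. Hence $A_{k+1}=(A+A^*)/2$ is a real solution, which completes the induction.

**The branches.** Set $|{\Uparrow}\rangle=V_r\Uparrow_0$ and $|{\Downarrow}\rangle=V_r\Downarrow_0$. They are orthonormal and conjugate. Since $\Gamma_r$ is trivial up to a Hermitian remainder $O(N|\epsilon|^r)$, integration in $\epsilon$ gives $\eta=O(N|\epsilon|^{r+1})$.

Between kicks $M_z$ is conserved. Expanding the conjugated magnetization to order $r$ gives the stated $\sigma$, and its zeroth order gives $g$.

For $k=0$ we have $C=-\frac12(M_x+W_0^\dagger M_xW_0)$. Only single flips occur, with $c_j=-(1+u_j)/4$ and $c_j'=-(1+u_j')/4$. Equation (S2) yields

$$a_j=\frac{\cos(dJT/2)+e^{-ih_j^zT}}{4\sin(dJT/2)}.$$

Finally $\zeta=-\epsilon\sum_j\mathrm{Im}\,a_j+O(N\epsilon^2)$, which proves Proposition 4. ∎

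### C. Proof of Proposition 3

In (a) and (b) below, $\eta=0$, $\sigma=O(\sqrt N)$ and $g=\Theta(NT)$. At $h=0$ we have $\psi=\phi_0$. Proposition S1 and the seminorm property give

$$\sqrt F\le\sqrt{F[\phi]}+O(\sqrt N\,t),$$

where $F[\phi]$ is the Fisher information of the family $\phi_h$. It suffices to bound $F[\phi]$.

**(a)** Let $|0\rangle$ and $|1\rangle=|0\rangle^*$ be the $\sigma^y$ eigenstates. On blocks of five spins define, for small $\kappa>0$,

$$|A\rangle=\cos\kappa\,|00000\rangle+\tfrac12\sin\kappa\,\big(|11000\rangle+|01100\rangle+|00110\rangle+i|10010\rangle\big).$$

The fifth spin makes $|A\rangle$ orthogonal to $|A\rangle^*$. Hence a real orthogonal matrix within $O(\kappa)$ of the identity maps $|00000\rangle$ to $|A\rangle$. Conjugate an ideal drive by this matrix on every block. Equation (4) is preserved, and the branches are products of $|A\rangle$ and of $|A\rangle^*$.

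No product of single-spin unitaries maps $|A\rangle^*$ to a multiple of $|A\rangle$. The one-spin reduced states are diagonal and nondegenerate, so each factor would have to exchange $|0\rangle$ and $|1\rangle$ up to phases. The amplitude ratio $A_{11000}A_{00110}/(A_{01100}A_{10010})$ would then equal its conjugate, but it is $-i$.

By compactness, $z=|\langle{\Uparrow}|O|{\Downarrow}\rangle|$ is exponentially small in $N$, uniformly over product observables $O$. Each of the two outcomes has probability $p_0+\frac z2\cos(\theta+\text{const})$ with $p_0\ge z/2$. It contributes at most $z\Omega^2$, so $F[\phi]\le2z\Omega^2$.

**(b)** The branches are $e^{-i\kappa V}$ applied to the two $z$-polarized states. We use the standard consequence of the Lieb–Robinson bound that evolution of a product state for a fixed time leaves connected correlations of local operators exponentially decaying [20]. In particular $\sigma=O(\sqrt N)$.

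Refining a POVM cannot lower $F$. We may therefore assume that spin $j$ has elements $\mu_j(\mathbf m)(1+\mathbf m\cdot\boldsymbol\sigma)$, where $\mu_j$ is a probability distribution on unit vectors with mean zero.

Let $p_b^\Uparrow,p_b^\Downarrow$ be the outcome distributions in the two branches. An outcome contributes at most $4|\partial_h\langle b|\phi_h\rangle|^2$, for any choice of global phase. Choosing the phase so that only the smaller branch amplitude rotates gives

$$F[\phi]\le2\Omega^2\sum_b\min(p_b^\Uparrow,p_b^\Downarrow). \tag{S3}$$

This is a form of the trade-off between interference and which-way information [21].

Fix a plaquette obeying Eq. (13) and four unit vectors $\mathbf m_j$, with azimuths $\phi_j$. Let $D_j$ be the difference of $\langle\mathbf m_j\cdot\boldsymbol\sigma_j\rangle$ between the branches. Let $D_{jk}$ be the corresponding difference for the product on an edge.

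Since $D_j=2m_j^z+O(\kappa)$, either some $|D_j|\ge\kappa$, or all $m_j^z=O(\kappa)$. In the second case, first-order perturbation theory gives

$$D_{jk}=4\kappa\,\mathrm{Im}\,z_{jk}+O(\kappa^2),\qquad z_{jk}=a_{jk}e^{-i(\phi_j+\phi_k)}.$$

The azimuths cancel in $z_{12}z_{23}^*z_{34}z_{41}^*=a_{12}a_{23}^*a_{34}a_{41}^*$. By Eq. (13), some $|\mathrm{Im}\,z_{jk}|$ exceeds a positive constant. For small $\kappa$ and all directions, we conclude that

$$\sum_j|D_j|+\sum_{\langle jk\rangle}|D_{jk}|\ge c'\kappa.$$

Let $\tau$ be the $\ell^1$ distance between the two outcome distributions on the plaquette. Relative to the $\mu_j$, the one-spin and two-spin marginals differ by $D_j$ and by $D_j+D_k+D_{jk}$. The averages of $|D_j|$ and $|D_{jk}|$ are therefore at most $\tau$ and $3\tau$. Hence $\tau\ge c'\kappa/16$.

Choose $\Theta(N)$ disjoint plaquettes of this kind. On each, take the sign of the local probability difference, evaluated at the observed outcome, and sum these signs. The means of the sum in the two branches differ by $\Theta(N)$. Its variances are $O(N)$, by the decay of correlations.

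Chebyshev's inequality at the midpoint gives $\sum_b\min(p_b^\Uparrow,p_b^\Downarrow)=O(1/N)$. Equation (S3) then gives $F[\phi]=O(Nt^2)$.

**(c)** The Hamiltonian $V+2\omega M_z$ has the same $a_{jk}$ as $V$, so the estimate on the branch distributions is unchanged. By Duhamel's formula and the decay of correlations, the derivative of each branch is a phase rotation plus a vector of norm $O(\sqrt N)$. For small $\kappa$, the two rotation rates differ by $\Theta(N)$. Hence $F_Q=\Theta(N^2)$, and Eq. (S3) with the seminorm property gives $F=O(N)$. ∎
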